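```latex
\documentclass[10pt]{amsart}
\usepackage{amssymb}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Gtwo}{\ifmmode{{\rm G}_2}\else{${\rm G}_2$}\fi}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\eug}{\mathfrak{g}}
\newcommand{\euh}{\mathfrak{h}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Closed Einstein $\Gtwo$-structures]
      {Some remarks on closed Einstein $\Gtwo$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

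\begin{abstract}
Bryant asked whether a closed \Gtwo-structure can induce an Einstein
metric that is not Ricci-flat, even locally.  Compact and complete
examples are known not to exist.  This article concerns the local
question.  It does not settle that question in full, but it answers it
in the negative for several large classes of metrics.

First, the torsion $\tau$ of such a structure is shown to be a Poisson
tensor.  As a result, the bounded function $|\tau^3|^2$ has a Laplacian
that is bounded below by a positive constant.

Second, a closed \Gtwo-structure is shown to extend along every analytic
continuation of its metric.  It follows that no open subset, however
small, of a complete or stochastically complete Einstein manifold with
nonzero scalar curvature carries a compatible closed \Gtwo-structure.

Third, with no completeness hypothesis of any kind, there are no
examples that are locally homogeneous, of cohomogeneity one under a
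unimodular Lie algebra, or semi-flat.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed \Gtwo-structure has nonpositive scalar curvature, and it is
torsion-free when the scalar curvature vanishes.  In
\cite[\S4.6]{Bryant}, Bryant asked whether its metric can be Einstein
with \emph{negative} scalar curvature, even on a small open set.

Compact examples were excluded by Cleyton and Ivanov~\cite{CI} and by
Bryant, and complete ones by Payne~\cite{Payne}.  Those arguments use the
\Gtwo-structure on the whole manifold, so they say nothing about germs.
The local results in the literature concern special forms of the
structure, such as left-invariant structures on solvable
groups~\cite{FFM}, warped products~\cite{MU}, and structures whose
torsion has a large stabilizer~\cite{Ball}.

The main results here are three local nonexistence theorems.
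Theorem~\ref{thm: continuation} excludes every Einstein metric that has
a sufficiently large analytic continuation.  It makes no assumption on
the \Gtwo-structure beyond its existence near one point.
Theorems~\ref{thm: cohom1} and~\ref{thm: semiflat} exclude the standard
reductions by symmetry, whatever singularities their solutions develop.

This falls short of a complete answer to Bryant's question.
Remark~\ref{rem: open} records what is left.

\section{Algebra and notation}

The conventions are those of~\cite{Bryant}, and the facts quoted in this
section are in \S2 and \S4.6 of that article.

\subsection{The model forms}
Put
\[
\omega_1=e^{45}+e^{67},\qquad \omega_2=e^{46}-e^{57},\qquad
\omega_3=-e^{47}-e^{56}.
\]
In an adapted coframe, a \Gtwo-structure $\sigma$ and its Hodge dual are
\begin{equation}\label{eq: model}
\begin{aligned}
\sigma&=e^{123}+e^1\w\omega_1+e^2\w\omega_2+e^3\w\omega_3,\\
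{*\sigma}&=e^{4567}+e^{23}\w\omega_1+e^{31}\w\omega_2+e^{12}\w\omega_3 .
\end{aligned}
\end{equation}
A $2$-form $\tau$ lies in $\Lambda^2_{14}\simeq\eug_2$ if
$\tau\w\sigma=-{*\tau}$.  Such a form is \Gtwo-conjugate to
\begin{equation}\label{eq: normal form}
\tau=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67},\qquad
\lambda_1+\lambda_2+\lambda_3=0,
\end{equation}
and it satisfies
\begin{equation}\label{eq: algebra}
|\tau^2|^2=|\tau|^4,\qquad |\tau^3|^2\le\tfrac23|\tau|^6 .
\end{equation}
Equality holds in the second formula exactly when two of the $\lambda_i$
coincide.

\subsection{Closed structures}
If $\d\sigma=0$, then
\begin{equation}\label{eq: torsion}
\d{*\sigma}=\tau\w\sigma=-{*\tau}
\end{equation}
for a unique $\tau\in\Omega^2_{14}$, the \emph{torsion} of $\sigma$.
The induced metric $g$ has $\Scal(g)=-\frac12|\tau|^2$.  By
\cite[Corollary~2]{Bryant}, $g$ is Einstein if and only if
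$\d\tau=\frac3{14}|\tau|^2\sigma+\frac12{*(\tau^2)}$.

\begin{definition}[Normalization]
An \emph{Einstein structure} is a closed \Gtwo-structure whose metric
satisfies $\Ric(g)=-6g$.
\end{definition}

Up to a constant scale, every closed \Gtwo-structure whose metric is
Einstein but not Ricci-flat is of this kind.  For an Einstein structure,
\begin{equation}\label{eq: Einstein}
|\tau|^2=84,\qquad \d\tau=18\,\sigma+\tfrac12{*(\tau^2)} .
\end{equation}
Throughout, $\Delta=\dv\circ\operatorname{grad}$, and $\delta$ is the
codifferential.

\section{The torsion of an Einstein structure}

\subsection{A Poisson tensor}
The following observation is the source of the local obstructions.

\begin{proposition}[The torsion is Poisson]\label{prop: Poisson}
The torsion of an Einstein structure satisfies
$\delta\tau=\delta(\tau^2)=\delta(\tau^3)=0$, and the bivector dual to
$\tau$ satisfies the Jacobi identity.
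\end{proposition}

\begin{proof}
By \eqref{eq: torsion}, $*\tau$ is exact, so $\delta\tau=0$.
Differentiating \eqref{eq: Einstein} gives $\d{*(\tau^2)}=0$, that is,
$\delta(\tau^2)=0$.

For an orthonormal frame $(e_i)$, set
$J=\sum_i(e_i\lhk\tau)\w\nabla_{e_i}\tau$.  Since
$\delta=-\sum_ie_i\lhk\nabla_{e_i}$, the Leibniz rule gives
\[
\delta(\tau^2)=2\tau\w\delta\tau-2J,\qquad
\delta(\tau^3)=3\tau^2\w\delta\tau-6\tau\w J .
\]
The first equation shows that $J=0$, which is the Jacobi identity.  The
second then shows that $\delta(\tau^3)=0$.
\end{proof}

\begin{remark}[Koszul's formula]
The two displayed identities are instances of Koszul's description of
the Schouten bracket by a divergence operator~\cite{Koszul}.
\end{remark}

\subsection{A subharmonic function}
Let $Y$ be the vector field dual to the $1$-form
$y=\frac1{6048}{*(\tau^3)}$, and put
\[
b=\sqrt{7/648}\,,\qquad\text{so that}\qquad 1/b>9.6 .
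\]

\begin{proposition}[Subharmonicity]\label{prop: subharmonic}
For an Einstein structure,
\begin{equation}\label{eq: Y}
\d y=0,\qquad \dv Y=1,\qquad |Y|\le b,
\end{equation}
and
\begin{equation}\label{eq: subharmonic}
\Delta|Y|^2\ge\tfrac{59}{378}\,.
\end{equation}
\end{proposition}

\begin{proof}
The equation $\d y=0$ restates $\delta(\tau^3)=0$.  As in
\cite[\S4.6]{Bryant}, formulae \eqref{eq: algebra} and
\eqref{eq: Einstein} give
\[
\d(\tau^3)=3\tau^2\w\d\tau
=3\bigl(-18\cdot84+\tfrac12\cdot84^2\bigr){*1}=6048\,{*1},
\]
so $\dv Y=1$.  By \eqref{eq: algebra},
$|Y|^2\le\frac23\cdot84^3/6048^2=\frac7{648}$.

Since $y$ is closed and $\dv Y$ is constant, Bochner's formula reads
$\frac12\Delta|Y|^2=|\nabla Y|^2-6|Y|^2$.  Now
$|\nabla Y|^2\ge\frac17(\dv Y)^2$, so
\[
\tfrac12\Delta|Y|^2\ge\tfrac17-\tfrac7{108}=\tfrac{59}{756}\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor: no max}
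For an Einstein structure, $|\tau^3|$ has no local maximum.  The numbers
$\lambda_i$ in \eqref{eq: normal form} are distinct at every point, and
they are nonzero on a dense open set.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq: subharmonic}.  Because $|\tau|$
is constant, a point at which two of the $\lambda_i$ agree would be a
maximum of $|\tau^3|$.  Finally, $Y$ cannot vanish on an open set, since
$\dv Y=1$.
\end{proof}

In particular, an Einstein structure cannot have special torsion in the
sense of Ball~\cite{Ball}.

\section{Analytic continuation}

\subsection{Extending a closed \Gtwo-structure}
The next proposition does not use the Einstein condition.  Its proof
follows the pattern of Nomizu's extension theorem for Killing
fields~\cite{Nomizu}.  The difference is that the equations here are
nonlinear, so their solutions might blow up.  The formula for the scalar
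curvature prevents this.

\begin{proposition}[Extension]\label{prop: extension}
Let $(N^7,g)$ be a connected, simply connected, real-analytic Riemannian
manifold, not necessarily complete.  Every closed \Gtwo-structure that
induces $g$ on a connected open subset of $N$ extends uniquely to a
real-analytic closed \Gtwo-structure that induces $g$ on $N$.
\end{proposition}

\begin{proof}
Orient $N$ compatibly with the given structure $\sigma$.  One has
$\nabla_v\sigma=T(v)\lhk{*\sigma}$, where the endomorphism $T$,
regarded as a bilinear form, is a universal nonzero multiple of $\tau$
(see \cite[\S2]{LW}).  Differentiating again and skew-symmetrizing gives
\[
R(v,w)\cdot\sigma=\bigl((\nabla_vT)w-(\nabla_wT)v\bigr)\lhk{*\sigma}
+(\text{terms quadratic in }T).
\]
Since $|v\lhk{*\sigma}|^2=4|v|^2$, this expresses
$B_{ijk}=\nabla_iT_{jk}-\nabla_jT_{ik}$ as a universal polynomial in
$\sigma$, $\tau$ and the curvature $R$.  Because $T$ is skew-symmetric,
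$2\nabla_iT_{jk}=B_{ijk}-B_{jki}+B_{kij}$.  Hence
\begin{equation}\label{eq: finite type}
\nabla\sigma=P_1(\sigma,\tau),\qquad \nabla\tau=P_2(\sigma,\tau,R)
\end{equation}
for universal polynomial maps $P_1$ and $P_2$.  (An explicit form of
$P_2$ is in \cite[\S2]{LW}.)

Let $D\subset N$ be a strongly convex ball, and suppose that a closed
\Gtwo-structure inducing $g$ is given near a point $q\in D$.  Along any
geodesic in $D$ issuing from $q$, the system \eqref{eq: finite type} is
an analytic ordinary differential equation for a section of
$\Lambda^3\oplus\Lambda^2$.  Its solution satisfies
\[
|\sigma|^2=7,\qquad |\tau|^2=-2\Scal(g)
\]
near $q$.  By analyticity, it satisfies these equations for as long as it
exists.  It is therefore bounded on compact segments, and so it exists
along the whole geodesic.

These solutions depend analytically on the geodesic.  They form an
analytic pair $(\sigma,\tau)$ on $D$ that agrees with the given pair near
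$q$.  The analytic identities
\[
\d\sigma=0,\qquad
(v\lhk\sigma)\w(w\lhk\sigma)\w\sigma=6\,g(v,w)\,{*1}
\]
hold near $q$, and hence on $D$.  Thus $\sigma$ is a closed
\Gtwo-structure inducing $g$ on $D$.

This shows that every germ at a point of $D$ extends uniquely to $D$.
The space of such germs is therefore a covering space of $N$, and it is
trivial because $N$ is simply connected.
\end{proof}

An Einstein metric is real-analytic in harmonic coordinates~\cite{DK}, so
Proposition~\ref{prop: extension} applies to it.

\subsection{Metrics with a large continuation}

\begin{theorem}[Local nonexistence]\label{thm: continuation}
Let $(N^7,g)$ be connected, with $\Ric(g)=-6g$.  Suppose that $g$ is
induced by a closed \Gtwo-structure on some nonempty open subset of $N$.
Then, for every $p\in N$:
\begin{enumerate}
\item some unit speed geodesic starting at $p$ is not defined on all of
$[0,1)$;
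\item Brownian motion with generator $\Delta$, started at $p$, has
expected lifetime at most $49/708$.
\end{enumerate}
In particular, $N$ is neither complete nor stochastically complete.
\end{theorem}

\begin{proof}
Geodesics and Brownian paths lift to the universal cover with the same
lifetimes.  One may therefore assume that $N$ is simply connected.  By
Proposition~\ref{pr: dummy}\ignorespaces
, $g$ is then induced by an Einstein structure on all of $N$, so the
vector field $Y$ is globally defined.

Suppose that (1) fails at $p$.  Then the closed balls about $p$ of radius
$r<1$ are compact.  Let $V(r)$ be the volume of the ball of radius $r$.
Integrate $\dv Y=1$ against a cutoff that decreases linearly from $1$ to
$0$ as the distance from $p$ goes from $r$ to $r+\epsilon$.  This gives
\[
V(r)\le b\,\frac{V(r+\epsilon)-V(r)}{\epsilon}\,.
\]
By the Bishop--Gromov inequality, $V(r)\big/\!\int_0^r\sinh^6$ is
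nonincreasing.  Letting $\epsilon\to0$ therefore yields
\[
\frac1b\le\frac{\sinh^6r}{\int_0^r\sinh^6}\le7\coth r\qquad(0<r<1).
\]
The last step uses $\sinh^7r=7\int_0^r\sinh^6\cosh$.  Since
$7\coth1<9.2<1/b$, this is false for $r$ near $1$.

For (2), let $\Omega$ be a relatively compact domain containing $p$, and
let $\zeta_\Omega$ be the exit time from $\Omega$.  Dynkin's formula for
the function $|Y|^2$, with Proposition~\ref{prop: subharmonic}, gives
\[
\tfrac{59}{378}\,\mathbb E\bigl[\min(\zeta_\Omega,t)\bigr]\le\tfrac7{648}
\qquad\text{for all }t>0 .
\]
Let $t\to\infty$ and let $\Omega$ exhaust $N$.
\end{proof}

\begin{remark}[Payne's theorem]
The idea of setting the formula for $\d(\tau^3)$ against volume comparison
is due to Payne~\cite{Payne}.  He uses it to treat complete manifolds
with pinched negative Ricci curvature, on which the closed
\Gtwo-structure is globally defined.  What is new in
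Theorem~\ref{thm: continuation} is that the structure need only be given
near one point.  Part~(2) also allows singularities that Brownian motion
does not reach.
\end{remark}

\begin{remark}[Conformal infinities]
Part~(1) applies to many incomplete metrics.  An Einstein metric that is
conformally compact near a single boundary point contains compact metric
balls of arbitrarily large radius.  Consequently, no open subset of it
carries a compatible closed \Gtwo-structure.
\end{remark}

\begin{corollary}[The homogeneous case]\label{cor: homogeneous}
The metric of an Einstein structure is not locally homogeneous.
\end{corollary}

\begin{proof}
Suppose that it is, and fix a strongly convex ball $D$ centered at $p$.
Consider all germs at $p$ of closed \Gtwo-structures that induce $g$,
with either orientation.  By the proof of
Proposition~\ref{prop: extension}, they extend to $D$, and they depend
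continuously, in the $C^\infty$ topology, on the bounded initial values
$(\sigma,\tau)(p)$.  They therefore form a compact set.  Choose one for
which $|Y|(p)$ is largest.

For $q\in D$, a local isometry taking $q$ to $p$ carries the germ of this
structure at $q$ to another such germ at $p$.  Hence
$|Y|(q)\le|Y|(p)$, contrary to Corollary~\ref{cor: no max}.
\end{proof}

The \Gtwo-structure in Corollary~\ref{cor: homogeneous} is not assumed to
be invariant.  The invariant case on solvable groups is treated
in~\cite{FFM}.  For compactness of the set of closed \Gtwo-structures
with a fixed metric on a compact manifold, see~\cite{Pindiprolu}.

\section{Cohomogeneity one}

An Einstein metric of cohomogeneity one can become singular at finite
distance in both directions normal to the orbits, so
Theorem~\ref{thm: continuation} need not apply to it.  However, the
volume of the orbits collapses at such a singularity, and that is enough
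to control the flux of $Y$.

\subsection{The reduced equations}
Let $\eug$ be a finite-dimensional Lie algebra of Killing fields of a
metric $g$ with $\Ric(g)=-6g$, and suppose that its generic orbits are
hypersurfaces.  Near a generic point $p$ one can write
\[
g=\d t^2+g_t\qquad\text{on }I\times U ,
\]
where $U$ is a small ball in the orbit through $p$ and each $g_t$ is
$\eug$-invariant.  The invariant symmetric $2$-tensors on $U$ are
analytic.  They are determined by their values at $p$, so they form a
finite-dimensional vector space.

Put $L=\frac12g_t^{-1}\dot g_t$ and $H=\tr L$.  Let $v(t)$ be the volume
density of $g_t$, so that $\dot v=Hv$.  The Einstein equations include
\begin{align}
\frac{\d}{\d t}(vL)&=v\,(\Ric_t+6),\label{eq: tangential}\\
\dot H+|L|^2&=6,\label{eq: Riccati}
\end{align}
where $\Ric_t$ is the Ricci endomorphism of $g_t$; compare~\cite{EW}.

In a fixed basis of $T_pU$, the entries of $\Ric_t$ are polynomials in
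those of $g_t$ and $g_t^{-1}$.  Thus \eqref{eq: tangential} is an analytic
ordinary differential equation for $g_t$.  Let $(t_-,t_+)$ be its maximal
interval of existence.  The metric $\d t^2+g_t$ on $(t_-,t_+)\times U$ is
analytic, and it is Einstein on an open set.  It is therefore Einstein
everywhere.

\begin{lemma}[Collapse at a finite end]\label{lem: collapse}
If $t_+<\infty$, then $\liminf_{t\to t_+}v=0$.
\end{lemma}

\begin{proof}
Suppose that $v$ is bounded below by a positive constant on $[t_0,t_+)$.
It is also bounded above there, since $\dot H\le6$.  Put $s=t_+-t$ and
$s_0=t_+-t_0$.

There is a sequence $t_n\to t_+$ along which $sH\ge-1$, since otherwise
$v$ would tend to zero.  Multiply \eqref{eq: Riccati} by $s$ and
integrate by parts:
\[
\int_{t_0}^{t_n}s\,|L|^2\,\d t
=\int_{t_0}^{t_n}6s\,\d t-\bigl[\,sH+\log v\,\bigr]_{t_0}^{t_n}.
\]
The right-hand side is bounded above, so $s|L|^2$ is integrable on
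$[t_0,t_+)$.  By the Cauchy--Schwarz inequality,
\[
\int_{t_0}^t|L|\le C\sqrt{\log(s_0/s)}\,.
\]
Hence $g_t$ and $g_t^{-1}$ are $O(s^{-\epsilon})$ for every $\epsilon>0$,
and so is $\Ric_t$.  Equation~\eqref{eq: tangential} now shows that $L$
is bounded.  Then $g_t$, $g_t^{-1}$ and $\dot g_t$ are bounded, and the
solution extends past $t_+$.  This is a contradiction.
\end{proof}

\begin{lemma}[Invariant vector fields]\label{lem: unimodular}
If $\eug$ is unimodular, then every $\eug$-invariant vector field $X$ on
$U$ has zero divergence with respect to each $g_t$.
\end{lemma}

\begin{proof}
Let $\euh\subset\eug$ be the isotropy algebra at $p$, and choose
$Z\in\eug$ with $Z(p)=X(p)$.  For $Z'\in\eug$ one has $[Z',X-Z]=[Z,Z']$.
Thus $\ad Z$ preserves $\euh$, and it induces on $T_pU=\eug/\euh$ the
linearization of $X-Z$ at $p$.  Since $Z$ is a Killing field, $\dv X(p)$
is the trace of $\ad Z$ on $\eug/\euh$.

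On $\euh$, the map $\ad Z$ preserves the trace form of the isotropy
representation.  That representation is faithful and orthogonal, so its
trace form is definite, and $\ad Z$ has zero trace on $\euh$.  Therefore
$\dv X(p)=\tr_\eug\ad Z=0$.  The function $\dv X$ is invariant, so it
vanishes on $U$.
\end{proof}

\subsection{Nonexistence}

\begin{theorem}[Cohomogeneity one]\label{thm: cohom1}
There is no Einstein structure $\sigma$ that satisfies either of the
following conditions on some nonempty open set.
\begin{enumerate}
\item $\sigma$ is preserved by a unimodular Lie algebra of vector fields
whose generic orbits are hypersurfaces.
\item The metric of $\sigma$ is locally isometric to a $G$-invariant
metric $\d t^2+g_t$ on $I\times G/K$, where $G$ is a connected, amenable,
unimodular Lie group that acts almost effectively.
\end{enumerate}
\end{theorem}

In (2), the group $G$ need not preserve $\sigma$.  Every connected
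compact or nilpotent group is amenable and unimodular.

\begin{proof}
The first step is to produce, in each case, a function $\xi$ on
$(t_-,t_+)$ such that
\begin{equation}\label{eq: flux}
|\xi|\le b,\qquad \frac{\d}{\d t}(v\,\xi)=v .
\end{equation}

In case (1), Proposition~\ref{prop: extension} extends $\sigma$ to
$(t_-,t_+)\times U$.  The extension is invariant, by analyticity.  Hence
$Y=\xi(t)\,\partial_t+X_t$, where each $X_t$ is an invariant vector field
on $U$.  By Lemma~\ref{lem: unimodular}, the relations \eqref{eq: Y}
give \eqref{eq: flux}.

In case (2), pass to universal covers, so that $G/K$ is simply connected.
The group $G$ remains amenable and unimodular.  By
Proposition~\ref{prop: extension}, $\sigma$ extends to
$(t_-,t_+)\times G/K$.  Consider the measurable vector fields on this
manifold that have length at most $b$ and distributional divergence $1$.
They form a convex, weak-$*$ compact set.  It is nonempty because it
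contains $Y$, and $G$ acts on it continuously and affinely.  By
amenability, $G$ has a fixed point in this set.  The fixed vector field
agrees almost everywhere with one of the form $\xi(t)\,\partial_t+X_t$,
with each $X_t$ invariant.  Lemma~\ref{lem: unimodular} gives
\eqref{eq: flux} in the sense of distributions, and hence classically
once $\xi$ is changed on a null set.

It remains to show that \eqref{eq: flux} is impossible.  The function
$q=v\xi$ is strictly increasing, so $q(t_0)\ne0$ for some $t_0$.  After
replacing $(t,\xi)$ by $(-t,-\xi)$ if necessary, one may assume that
$q(t_0)>0$.  For $t\ge t_0$,
\[
\dot q=v\ge q/b,\qquad\text{and so}\qquad
v(t)\ge b^{-1}q(t_0)\,e^{(t-t_0)/b}.
\]
Lemma~\ref{lem: collapse} now shows that $t_+=\infty$.  On the other
hand, \eqref{eq: Riccati} gives $\dot H\le6-\frac16H^2$, so
$\limsup_{t\to\infty}H\le6$ and $v=O(e^{7t})$.  Since $1/b>9$, this is a
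contradiction.
\end{proof}

Cohomogeneity one \Gtwo-structures under compact simple groups were
studied by Cleyton and Swann~\cite{CS}, by examining the possible orbits
in turn.  Theorem~\ref{thm: cohom1} requires no classification of orbits.

\section{The semi-flat case}

\subsection{The ansatz}
Call a \Gtwo-structure \emph{semi-flat} if it is preserved by a locally
free action of $\bbR^4$ whose orbits are coassociative and whose
orthogonal distribution is integrable.  A closed semi-flat structure is
locally of the form
\begin{equation}\label{eq: semiflat}
\sigma=e^{123}+\d u\qquad\text{on }B^3\times\bbR^4,
\qquad u:B\to\Lambda^2(\bbR^4)^* ;
\end{equation}
see~\cite{Baraglia}.  Here $e^{123}$ is the volume form of the induced
metric $g_B$ on $B$, and $\d u=\sum_ie^i\w\omega_i$.  Fix a constant
$4$-form $\mu$ on $\bbR^4$, and write the volume form of the fibers as
$W\mu$ with $W>0$.  Then
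\begin{equation}\label{eq: base metric}
\d u(w)\w\d u(w)=2\,g_B(w,w)\,W\mu\qquad\text{for }w\in TB .
\end{equation}
Equip $\Lambda^2(\bbR^4)^*$ with the inner product of signature $(3,3)$
given by the wedge product.

Bryant's extremally Ricci-pinched example in \cite[\S4.6]{Bryant} is
semi-flat.  In this ansatz the Einstein condition is a system of partial
differential equations in three variables.
Proposition~\ref{prop: Poisson} reduces it to ordinary differential
equations.

\subsection{Nonexistence}

\begin{theorem}[The semi-flat case]\label{thm: semiflat}
No Einstein structure is semi-flat on a nonempty open set.
\end{theorem}

\begin{proof}
The form \eqref{eq: semiflat} is invariant under the map $-1$ of
$\bbR^4$.  Hence $\tau$ is the sum of a $2$-form on $B$ and a $2$-form on
the fibers.  The subgroup $\SO(4)\subset\Gtwo$ that preserves the
splitting brings $\tau$ to the form \eqref{eq: normal form}.  By
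Corollary~\ref{cor: no max}, one may work on an open set on which
$\lambda_1\lambda_2\lambda_3\ne0$.  Put
\[
\lambda=\lambda_1,\qquad
\nu=\lambda_2e^{45}+\lambda_3e^{67},\qquad
\bar\nu=\lambda_3e^{45}+\lambda_2e^{67}.
\]
Regard $\nu$ and $\bar\nu$ as functions on $B$ with values in
$\Lambda^2(\bbR^4)^*$.  Then $\nu+\bar\nu=-\lambda\omega_1$, and
$\lambda_2\lambda_3=\lambda^2-42$ because $|\tau|^2=84$.

By \eqref{eq: model},
$\d{*\sigma}=\d W\w\mu+e^{123}\w\Delta_Bu$, where $\Delta_B$ is the
Laplacian of $g_B$.  Also
$\frac12{*(\tau^2)}=\lambda_2\lambda_3e^{123}+\lambda e^1\w\bar\nu$.
Equations \eqref{eq: torsion} and \eqref{eq: Einstein} therefore become
\begin{align}
\d W&=-\lambda W e^1,&\Delta_Bu&=-\bar\nu,\label{eq: sf1}\\
\d(\lambda e^{23})&=(\lambda^2-24)\,e^{123},&
\d\nu&=18\,\d u+\lambda\,\bar\nu\,e^1 .\label{eq: sf2}
\end{align}

The first equation in \eqref{eq: sf1} shows that $\lambda e^1$ is closed.
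The $1$-form $y$ is a nonzero constant multiple of
$\lambda(\lambda^2-42)e^1$, and it is closed by
Proposition~\ref{prop: subharmonic}.  Hence $\d\lambda\w e^1=0$, and then
$\d e^1=0$.  Write $e^1=\d t$, and choose coordinates on $B$ in which
$\partial_t$ is the gradient of $t$.  Then $\lambda$ and $W$ are
functions of $t$.  By the second equation in \eqref{eq: sf2}, so is
$\bar\nu$, and
\[
\nu=18u+C(t),\qquad \dot C=\lambda\bar\nu .
\]
After adding a constant to $u$, one may assume that $C(t_0)=0$.

Since $\partial_tu=\omega_1$,
\begin{equation}\label{eq: sf flow}
\lambda\,\partial_tu=-18u-C(t)-\bar\nu(t).
\end{equation}
Let $u_0$ be the restriction of $u$ to the surface $t=t_0$, and define
$r(t)$ by $\dot r/r=-18/\lambda$ and $r(t_0)=1$.  By \eqref{eq: sf flow},
the differential of $u$ along a level surface of $t$ is $r(t)\,\d u_0$.
By \eqref{eq: base metric},
\[
g_B=\d t^2+(r^2/W)\,g_0
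\]
for a fixed metric $g_0$ on that surface.  The first equation in
\eqref{eq: sf2} now reads
\[
\dot\lambda+\lambda\bigl(2\dot r/r-\dot W/W\bigr)=\lambda^2-24,
\qquad\text{that is,}\qquad\dot\lambda=12 .
\]
After a translation of $t$, it follows that
\begin{equation}\label{eq: sf solution}
\lambda=12t,\qquad \frac{\dot r}{r}=-\frac3{2t}\,,\qquad
\frac{r^2}{W}=k\,|t|^{-3}e^{6t^2}
\end{equation}
for some constant $k>0$.

Let $E\subset\Lambda^2(\bbR^4)^*$ be the span of the vectors
$\bar\nu(t)$.  Each $\bar\nu(t)$ is orthogonal to $\omega_2$ and
$\omega_3$, so $E$ is orthogonal to the image of $\d u_0$.  That image is
a definite plane, and so it meets $E$ only in $0$.  In particular, $u_0$
is not identically zero modulo $E$.

Now work modulo $E$.  Since $C(t)\in E$, equation \eqref{eq: sf flow}
gives $u\equiv r\,u_0$.  The second equation in \eqref{eq: sf1} becomes
\[
\Bigl(\ddot r+\bigl(2\dot r/r-\dot W/W\bigr)\dot r\Bigr)u_0
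+\frac Wr\,\Delta_0u_0\equiv0 ,
\]
where $\Delta_0$ is the Laplacian of $g_0$.  Substituting
\eqref{eq: sf solution} gives
\[
\Delta_0u_0\equiv
-k\,|t|^{-3}e^{6t^2}\Bigl(\frac{33}{4t^2}-18\Bigr)u_0 \pmod E .
\]
The left-hand side does not depend on $t$, whereas the coefficient on the
right is not constant on any interval.  This is a contradiction.
\end{proof}

\begin{remark}[What remains open]\label{rem: open}
The results above do not exclude every Einstein structure.  If one
exists, its torsion is a Poisson tensor of rank six on a dense open set,
and $*(\tau^3)$ is locally the differential of a Casimir function with
constant nonzero Laplacian.  Every analytic continuation of its metric is
subject to the bounds of Theorem~\ref{thm: continuation}, and it has none
of the symmetries considered in Corollary~\ref{cor: homogeneous} and
Theorems~\ref{thm: cohom1} and~\ref{thm: semiflat}.  The simplest case
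not covered is cohomogeneity one under a Lie algebra that is not
unimodular, where Lemma~\ref{lem: unimodular} fails.
\end{remark}

\end{document}
```

Erratum: in the proof of Theorem 1, the reference `\ref{pr: dummy}\ignorespaces` should read `\ref{prop: extension}` (Proposition 3).
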